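\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newenvironment{stmt}[1]{\begin{itemize}\item[~]{\bf #1:}}{\end{itemize}}

\begin{document}

\begin{center}
{\Large\bf Spectral correlators are universal on average}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{18pt}
{\bf Abstract}
\end{center}

\noindent
With several cuts, the two-point correlator of a matrix model oscillates with
$N$ and is not determined by the support of the spectral density. We prove
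that its average is determined by the support, for every continuous
potential, every $\beta>0$ and any number of cuts, finite or infinite. One may
average logarithmically over $N$, or over a window of couplings of any width
large compared with $1/N$. The condition on the width is optimal. The limit is
the correlator of Ambj\o rn and Akemann, extended to general supports.

\section{The theorems}

In applications of random matrices one often needs the correlations of
eigenvalues at distances far larger than their spacing, while the potential is
known only roughly. This raises the question of which features of the
potential such correlations retain when $N$ is large. We consider $N$
eigenvalues in $\Lambda=[-1,1]$ with the distribution
\begin{equation}\label{ens}
\frac1Z\prod_{i<j}|\lambda_i-\lambda_j|^\beta
\prod_{i=1}^N e^{-\beta NV(\lambda_i)/2}\,d\lambda_i ,
\end{equation}
where $\beta>0$ and $V$ is continuous. Hermitian matrices correspond to
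$\beta=2$. Confining potentials on the whole line reduce to this setting
(Section \ref{s:line}). We write $\la\cdot\ra$ for expectation and
$X(f)=\sum_if(\lambda_i)$, and we denote by $C_N(f_1,\dots,f_m)$ the joint
cumulant of $X(f_1),\dots,X(f_m)$. The connected two-point resolvent is
$C_N(r_z,r_w)$, where $r_z(x)=1/(z-x)$ and $z,w\notin\Lambda$.

The eigenvalue density converges to the equilibrium measure $\mu$, whose
support we call $E$. The potential $U^\mu(z)=\int\log|z-y|\,d\mu(y)$ is
continuous on $\C$, and there is a constant $\ell$ such that \cite[Ch.~I]{st}
\begin{equation}\label{el}
W:=V-2U^\mu-\ell\ge0\ \text{ on }\Lambda,\qquad W=0\ \text{ on }E .
\end{equation}
We put $S=\{W=0\}\supset E$.

The correlator will be compared with a form that depends on the support alone.
Let $\cH$ be the Sobolev space $H^1$ of the Riemann sphere $\hat\C$, and let
\[
\cD(F,G)=\frac1{4\pi}\int_\C\nabla F\cdot\nabla G .
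\]
For a compact set $K\subset\Lambda$ and a Lipschitz function $f$, let $f^K$
minimize $\cD(F,F)$ among the $F\in\cH$ which equal $f$ quasi-everywhere
(q.e.) on $K$. This is the harmonic extension of $f$ from $K$. Define
\[
Q_K(f,g)=\cD(f^K,g^K),\qquad Q_K(f)=Q_K(f,f),
\]
and extend $Q_K$ bilinearly to complex functions. If $g_E$ is the Green
function of $\hat\C\setminus E$, then
\begin{equation}\label{green}
Q_E(r_z,r_w)=-2\,\partial_z\partial_w\,g_E(z,w)-\frac1{(z-w)^2}.
\end{equation}

Call $V$ \emph{regular} if it is real analytic, $S=E$, and the density of
$\mu$ is positive inside $E$ and vanishes like a square root at the endpoints.
The following result was found in \cite{ajm,bz,been}. For proofs, also under
somewhat weaker hypotheses, see \cite{joh,shch,bg,bls}.

\begin{stmt}{Theorem 1}
If $V$ is regular and $E$ is an interval, then
$C_N(f,g)\to\frac2\beta Q_E(f,g)$ for analytic $f,g$.
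\end{stmt}

Ambj\o rn and Akemann \cite{aa,ak} solved the loop equations for $s$ cuts and
$\beta=2$. Their planar two-point function is (\ref{green}), and they
concluded that the support fixes the correlator. For the convergent matrix
integral this is not so. A dependence on the parity of $N$ was observed (see
\cite{bd}), and Bonnet, David and Eynard \cite{bde} traced it to the fact that
each cut holds an integer number of eigenvalues. The corrected statement is
due to \cite{bde} and to Pastur \cite{pastur}, who used the asymptotics of
\cite{dkmvz}. It was proved for all $\beta$ by Shcherbina \cite{shch} and by
Borot and Guionnet \cite{bg}.

\begin{stmt}{Theorem 2}
If $V$ is regular with $s\ge2$ cuts and filling fractions
$\epsilon\in\R^{s-1}$, then for analytic $f,g$
\[
C_N(f,g)=\tfrac2\beta Q_E(f,g)+\Theta_{f,g}(N\epsilon)+o(1).
\]
Here $\Theta_{f,g}$ is a $\Z^{s-1}$-periodic function, namely a second
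derivative of the logarithm of a theta function.
\end{stmt}

Later work covers smooth and some critical potentials with finitely many cuts,
for test functions restricted so that $\Theta$ is absent \cite{bls}. It also
covers Freud weights \cite{dmp} and discrete ensembles \cite{bgg}. All these
results need precise information on $\mu$. For a general continuous potential
$\mu$ may be singular and $E$ may have infinitely many components, and we know
of no earlier determination of the correlator in that generality.

We prove that the conclusion of \cite{aa} about the two-point function becomes
true after averaging, with no assumption on $\mu$ or $E$. Fix real Lipschitz
functions $f_1,\dots,f_d$ and introduce couplings $u\in\R^d$ by
\[
V_u=V+u_1f_1+\dots+u_df_d .
\]
Quantities belonging to $V_u$ carry the label $u$. Taking real and imaginary
parts of $r_z$ and $r_w$ for the $f_i$ gives statements about resolvents.

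\begin{stmt}{Theorem 3}
Let $V$ be continuous and $\beta>0$. Let $k$ be an integrable function on
$\R^d$ with compact support and integral one. Let $\delta_N\to0$ and
$N\delta_N\to\infty$, and put
$\overline{C}_{N,u}=\int k(y)\,C_{N,u+\delta_Ny}\,dy$. Then for every bounded
box $\Omega\subset\R^d$
\begin{equation}\label{main}
\lim_{N\to\infty}\int_\Omega\Big|\,\overline C_{N,u}(f_i,f_j)
-\frac2\beta\,Q_{E_u}(f_i,f_j)\Big|\,du=0 .
\end{equation}
The averaged cumulants of the $X(f_i)$ of order three and higher tend to zero
uniformly in $u$.

The condition $N\delta_N\to\infty$ is optimal. Suppose that some point outside
$S$ has points of $E$ on both sides. Then there are $f_1$, $k$ and $\Omega$,
with $d=1$, such that (\ref{main}) fails for $\delta_N=c/N$, for all but
countably many $c>0$.
\end{stmt}

One can also keep the potential fixed and average over the size of the matrix.
For a sequence $A_N$ write
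\[
\cL_MA=\frac1{\log M}\sum_{N\le M}\frac{A_N}N .
\]

\begin{stmt}{Theorem 4}
Let $V$ be continuous and $\beta>0$. As $M\to\infty$,
\begin{equation}\label{logmean}
\cL_M\,C_{N,u}(f_i,f_j)\longrightarrow\frac2\beta\,Q_{E_u}(f_i,f_j)
\end{equation}
in $L^1_{\rm loc}(du)$, and the logarithmic means of the higher cumulants tend
to zero for almost every $u$. If $V$ is H\"older continuous and the $f_i$ are
$C^2$, then (\ref{logmean}) holds for almost every $u$.
\end{stmt}

The first corollary below treats all test functions at once. The second
involves no averaging, and says that $Q_E$ governs the tails of the
fluctuations.

\begin{stmt}{Corollary 1}
Let $V$ be H\"older continuous. Let $u_1,u_2,\dots$ be independent random
variables with densities, and $|u_j|\le2^{-j}$. Almost surely, the potential
$V+\sum_ju_jx^j$ satisfies $\cL_MC_N(f,g)\to\frac2\beta Q_E(f,g)$ for all
Lipschitz $f,g$. In particular, the logarithmic mean of the two-point
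resolvent is $2/\beta$ times (\ref{green}) for all $z,w\notin\Lambda$.
\end{stmt}

\begin{stmt}{Corollary 2}
Let $V$ be continuous, $d=1$, $f=f_1$ and $1\ll|t_N|\ll N$. Then
\[
\frac1{t_N^2}\log\big\la e^{\,t_N(X(f)-\la X(f)\ra_u)}\big\ra_u
\longrightarrow\frac1\beta\,Q_{E_u}(f)\qquad\text{in }L^1_{\rm loc}(du).
\]
If $V$ is H\"older continuous and $f\in C^2$, then for almost every $u$ the
convergence holds for all sequences with $\log N\ll|t_N|\ll N$.
\end{stmt}

Behind Theorem 3 is an inequality in which the potential does not appear.

\begin{stmt}{Theorem 5}
Let $K\subset\Lambda$ be compact, $f$ real and Lipschitz, and $\ep>0$. There
is a constant $C=C(\beta,K,f,\ep)$ with the following property. For every $N$,
every finite non-atomic measure $\nu\ne0$ on $K$ and every $t\in\R$, the
ensemble proportional to
$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_id\nu(\lambda_i)$ satisfies
\[
\log\la e^{tX(f)}\ra+\log\la e^{-tX(f)}\ra
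\le\frac2\beta\big(Q_K(f)+\ep\big)\,t^2+C .
\]
\end{stmt}

The point of Theorem 5 is the coefficient of $t^2$. It is the one given by
macroscopic electrostatics, and Corollary 2 shows that it is attained. For
$\beta=2$, boundedness of the variance is classical \cite{pastur}. For
eigenvalue counts, general weights have recently been studied through the
zeros of generating functions \cite{counts}.

As an example take $\beta=2$ and $E=[-a,-b]\cup[b,a]$. Put
$y(z)=\sqrt{(z^2-a^2)(z^2-b^2)}$. The formula of \cite{aa} reads
\[
Q_E(r_z,r_w)=
\frac{(z^2-a^2)(w^2-b^2)+(z^2-b^2)(w^2-a^2)-2y(z)y(w)}{4(z-w)^2\,y(z)y(w)}
+\frac{(a+b)^2}{4\,y(z)y(w)}\,\frac{\mathbf E}{\mathbf K},
\]
where $\mathbf K,\mathbf E$ are the complete elliptic integrals of modulus
$2\sqrt{ab}/(a+b)$. It assigns to the trace of the matrix the variance
$(a+b)^2\mathbf E/4\mathbf K$. For a regular even potential the actual
variance alternates asymptotically between the values $(a\pm b)^2/4$
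\cite{bde,pastur}. Their mean $(a^2+b^2)/4$ is strictly larger than the
assigned value. So exceptional couplings do occur in Theorem 4.

The proofs occupy the next section.

\section{Proofs}

Loop equations involve $V'$ and the inversion of an operator on a known
support, and neither is available here. We use a correlation inequality
instead. It bounds the averaged variance from above by $\frac2\beta Q_E$.
The integral of the variance over the couplings is known from the leading
order in $N$, and it forces the bound to be an equality. Theorems 1 and 2 are
not used.

We need three standard facts about $\cH$, whose elements are taken
quasi-continuous (see \cite{ah}, in particular Theorem 9.1.3).
\begin{itemize}
\item[(i)] A convergent sequence in $\cH$ has a subsequence converging q.e.
\item[(ii)] A function in $\cH$ which vanishes q.e.\ on a compact set $K$ is a
limit of smooth functions vanishing near $K$.
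\item[(iii)] A probability measure on $\Lambda$ with continuous potential is a
continuous functional on $\cH$. If $\sigma$ is the difference of two such
measures, then $U^\sigma\in\cH$ and $\sigma(F)=-\cD(2U^\sigma,F)$.
\end{itemize}

\subsection{Two replicas and a folding inequality}

Let $\nu$ be a finite non-atomic measure on $\Lambda$, and take two
independent samples of the ensemble with weight $\nu$. Let
$x_1<\dots<x_{2N}$ be their union. Put $\sigma_i=1$ or $-1$ according to
whether $x_i$ belongs to the first or the second sample. The pair $i,j$ enters
the joint density with exponent $\beta(1+\sigma_i\sigma_j)/2$. Given the
points, the signs therefore have the distribution
\[
{\rm const}\cdot\prod_{i<j}|x_i-x_j|^{\beta\sigma_i\sigma_j/2},
\qquad\sum_i\sigma_i=0,
\]
which does not involve $\nu$. (Such distributions also occur as spin chain
wave functions \cite{cs}.) We prove our estimates for fixed points, with
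$|x_i-x_j|$ replaced by $|x_i-x_j|+\delta$. The constants will not depend on
$N$, on the points or on small $\delta>0$. One may then let $\delta\to0$ and
integrate over the points.

Define the height function $H(x)=\sum_{x_i\le x}\sigma_i$. It has steps
$\pm1$, and it vanishes outside $\Lambda$ and near $\pm1$. The second
derivative of $-\log(|x|+\delta)$ is $(|x|+\delta)^{-2}$ minus a mass
$2/\delta$ at the origin. Two integrations by parts show that the weight of
$H$ is proportional to $e^{-\cE(H)}$, where
\[
\cE(H)=\frac\beta8\iint_{\R^2}
\frac{(H(x)-H(y))^2}{(|x-y|+\delta)^2}\,dx\,dy .
\]
The difference of the linear statistics of the two samples is
\[
Y(f)=\sum_i\sigma_if(x_i)=-\int f'H,\qquad\text{and}\qquad
\la e^{Y(f)}\ra=\la e^{X(f)}\ra\la e^{-X(f)}\ra .
\]

Call a quadratic form \emph{ferromagnetic} if it can be written as
\[
\cF(H)=\iint_{\Lambda^2}J(x,y)(H(x)-H(y))^2\,dx\,dy+\int_\Lambda m_0H^2
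\]
with bounded $J,m_0\ge0$. The form $\cE$ is ferromagnetic. For $\delta\le1$,
its interaction with the exterior of $\Lambda$ gives $m_0\ge\beta/4$.

The next proof uses the fact that the signs of a height function of given
modulus form an Ising ferromagnet. This idea comes from the study of lattice
height functions \cite{sheffield,lo,dkmo}. The inequality needed for the Ising
model is that of Griffiths \cite{griffiths}.

\begin{stmt}{Lemma 1}
Let $\cF$ be ferromagnetic and let $m\ge0$ be bounded. For bounded measurable
$\psi:\Lambda\to2\Z$ put
\[
\Xi(\psi)=\sum_H\exp\Big(-\cF(H)-\int_\Lambda m\,(H-\psi)^2\Big).
\]
Then $\Xi(\psi)\le\Xi(0)$.
\end{stmt}

\noindent{\it Proof.}
Fix an integer $l\ge1$ and group the terms according to the function
$R=|H-l|$. Write $l-H=sR$ with $s=\pm1$. Since $H$ cannot cross the level $l$
without taking that value, $s$ is constant on each maximal interval where
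$R>0$. It equals $1$ on the intervals containing the endpoints of $\Lambda$,
and it can be chosen freely on the others. Apart from a factor depending only
on $R$ and $|l-\psi|$, the weight is
\[
\exp\Big(2\iint J(x,y)R(x)R(y)s(x)s(y)+2l\int m_0Rs+2\int m\,(l-\psi)Rs\Big).
\]
Expand the exponential. The sum over the free signs of any product
$s(y_1)\cdots s(y_p)$ is non-negative. Hence the total does not decrease when
$l-\psi$ is replaced by $|l-\psi|$, that is,
\[
\Xi(\psi)\le\Xi(l-|l-\psi|).
\]
If $\max\psi\ge2$, take $l=\max\psi-1$. The replacement lowers the top value
of $\psi$ by two and leaves the other values unchanged. Iteration gives
$\Xi(\psi)\le\Xi(\min(\psi,0))$. By the symmetry $H\to-H$ the right side
equals $\Xi(-\min(\psi,0))$. The same iteration bounds this by $\Xi(0)$.
\qed

A rough bound follows at once. Put $\phi=-f'$ and
\[
\psi=2\,{\rm sign}(\phi)\,\lceil|\phi|/\beta\rceil,\qquad m=\phi/(2\psi),
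\]
with $m=0$ where $\phi=0$. Then $0\le m\le\beta/4$, so $\cF=\cE-\int mH^2$ is
ferromagnetic. Lemma 1 says that
$\la\exp(2\int m\psi H)\ra\le\exp\int m\psi^2$. Therefore
\begin{equation}\label{rough}
\log\la e^{Y(f)}\ra\le\|f'\|_1+\beta^{-1}\|f'\|_2^2 ,
\end{equation}
with norms taken on $\Lambda$. By Jensen's inequality the same bound holds for
$\log\la e^{\pm(X(f)-\la X(f)\ra)}\ra$. By homogeneity, for every weight and
every $N$,
\begin{equation}\label{cum}
|C_N(f_1,\dots,f_p)|\le c(p,\beta)\prod_{i=1}^p\|f_i'\|_2\qquad(p\ge2).
\end{equation}

\subsection{The sharp constant: proof of Theorem 5}

For a compactly supported Lipschitz function $g$ on $\R$ let
\[
\hat g(p)=\int g(x)e^{-ipx}dx,\qquad
q(g)=\frac1{4\pi^2}\int|p|\,|\hat g(p)|^2\,dp .
\]
The number $q(g)$ is the value of $\cD$ on the harmonic extension of $g$ to
the two half-planes.

\begin{stmt}{Lemma 2}
For every $\ep>0$ there is $C=C(\beta,g,\ep)$ such that
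$\log\la e^{tY(g)}\ra\le\frac2\beta(q(g)+\ep)t^2+C$ for all $t$, $N$ and
$\nu$.
\end{stmt}

\noindent{\it Proof. Step 1: block averages.}
Divide $\R$ into blocks $I_a=[a/n,(a+1)/n)$, $a\in\Z$, and let
$\delta\le1/n$. Let $h_a$ be the mean of $H$ over $I_a$, and $w_a$ the mean of
$(H-h_a)^2$. Both vanish except on the $2n$ blocks in $\Lambda$. We have
\[
n^2\iint_{I_a\times I_b}(H(x)-H(y))^2\,dx\,dy=(h_a-h_b)^2+w_a+w_b .
\]
Put $\kappa(0)=1/4$ and $\kappa(j)=(|j|+16)^{-2}$ for $j\ne0$. On
$I_a\times I_b$ we have $(|x-y|+\delta)^{-2}\ge n^2\kappa(a-b)$. Consequently
\[
\cE(H)=\cF(H)+\gamma\sum_aw_a+B(h),\qquad\gamma=\frac\beta{16},\qquad
B(h)=\frac\beta8\sum_{a,b\in\Z}\kappa(a-b)(h_a-h_b)^2,
\]
where $\cF$ is ferromagnetic. The term $\gamma\sum w_a$ comes from $a=b$. The
multiples of $w_a$ coming from $a\ne b$ are ferromagnetic and have been
included in $\cF$. The form $B$ is positive definite on $\R^{2n}$. Since
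$\sum_{j\ne0}\kappa(j)\le1/8$, it satisfies $B(h)\le\gamma|h|^2$.

Apply Lemma 1 with $m=\gamma n$ and with $\psi$ equal to an even integer
$\psi_a$ on each block. Then
\[
\Xi(\psi)=\sum_He^{-\cF(H)-\gamma\sum_aw_a-\gamma|h-\psi|^2}
\le\Xi(0)\le\sum_He^{-\cE(H)} .
\]
Every $h$ lies in a cube $|h-\psi|_\infty\le1$, and on that cube
$|h-\psi|^2\le2n$. Summing over cubes gives, for $0<\eta<1$,
\begin{equation}\label{block}
\big\la e^{(1-\eta)B(h)}\big\ra\le e^{2n\gamma}
\sum_{\psi\in(2\Z)^{2n}}\ \sup_{|h-\psi|_\infty\le1}e^{-\eta B(h)}
=C(\beta,n,\eta)<\infty .
\end{equation}

\noindent{\it Step 2: the dual form.}
Let $\tilde g$ be smooth with compact support. Let $g_n$ be its piecewise
linear interpolant at the points $a/n$, and $d_a$ its increment over $I_a$.
Then $Y(g_n)=-\sum_ad_ah_a$. In terms of Fourier series,
\[
B(h)=\frac\beta4\int_{-\pi}^\pi b(\theta)|\hat h(\theta)|^2
\frac{d\theta}{2\pi},\qquad
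b(\theta)=\sum_{j\ne0}\kappa(j)(1-\cos j\theta).
\]
Here $b(\theta)\sim\pi|\theta|$ as $\theta\to0$, and $b(\theta)\ge c|\theta|$
on $[-\pi,\pi]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
Y(g_n)^2\le\frac4\beta\,D_n\,B(h),\qquad
D_n=\frac1{2\pi}\int_{|p|\le\pi n}\frac{|\hat d(p/n)|^2}{n\,b(p/n)}\,dp .
\end{equation}
For fixed $p$, $\hat d(p/n)$ tends to the Fourier transform of $\tilde g'$ at
$p$. Summation by parts gives $|\hat d(p/n)|\le C\min(|p|,1/|p|)$ for
$|p|\le\pi n$. By dominated convergence, $D_n\to2q(\tilde g)$.

\medskip\noindent{\it Step 3: conclusion.}
By (\ref{dual}),
\[
tY(g_n)\le(1-\eta)B(h)+\frac{D_nt^2}{\beta(1-\eta)}\qquad\text{for all }t.
\]
Write $g=g_n+(g-g_n)$ and apply H\"older's inequality with exponents
$1/(1-\eta)$ and $1/\eta$. Use (\ref{block}) for the first factor and
(\ref{rough}) for the second. The result is
\[
\log\la e^{tY(g)}\ra\le\frac{D_nt^2}{\beta(1-\eta)^2}
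+\frac{\|g'-g_n'\|_2^2\,t^2}{\beta\eta}+\|g'-g_n'\|_1|t|+C(\beta,n,\eta).
\]
Choose $\eta$ small, then $\tilde g$ close to $g$ in $H^1(\R)$, and then $n$
large. The term linear in $|t|$ is bounded by a small multiple of $t^2$ plus a
constant.
\qed

Now let $F$ be a compactly supported Lipschitz extension of $f$ to $\C$. By
(ii), applied to $f^K-F$, there is a Lipschitz function $G$ on $\hat\C$ which
equals $F$ near $K$ and has $\cD(G,G)<Q_K(f)+\ep$. Points have zero capacity,
so we may take $G$ constant near $\infty$. Let $g$ be the restriction of
$G-G(\infty)$ to $\R$. By the Dirichlet principle,
\begin{equation}\label{approx}
q(g)\le Q_K(f)+\ep,\qquad f-g\ \text{ is constant near $K$ in }\Lambda .
\end{equation}
If $\nu$ is carried by $K$, then $Y(f)=Y(g)$. Theorem 5 follows from Lemma 2.

\subsection{The response of the planar density}

The next lemma is of a familiar kind. Compare \cite{br} for variation of the
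total mass, \cite{mignot} for obstacle problems, and \cite{ss} for regular
Coulomb gases. We prove it in the form that we need.

\begin{stmt}{Lemma 3}
Let $V_u=V+uf$ with $u\in\R$, $V$ continuous and $f$ Lipschitz. For each
Lipschitz $g$, the function $u\mapsto\mu_u(g)$ is Lipschitz. For almost every
$u$,
\begin{equation}\label{resp}
\frac d{du}\mu_u(g)=-Q_{E_u}(f,g),\qquad Q_{S_u}(f)=Q_{E_u}(f).
\end{equation}
\end{stmt}

\noindent{\it Proof.}
For $h\ne0$ put
\[
\sigma_h=\frac{\mu_{u+h}-\mu_u}h,\qquad
G_h=2U^{\sigma_h}+\frac{\ell_{u+h}-\ell_u}h .
\]
On $\Lambda$ we have $f-G_h=(W_{u+h}-W_u)/h$. Integrate this against
$\sigma_h$ and use (\ref{el}) and (iii). With $F$ as above, we obtain
\[
\cD(G_h,F)-\cD(G_h,G_h)=h^{-2}\big[\mu_{u+h}(W_u)+\mu_u(W_{u+h})\big]\ge0 .
\]
It follows that $\cD(G_h,G_h)\le\cD(F,F)$, and that
\begin{equation}\label{const}
\mu_u(f-G_h)=\mu_u(W_{u+h})/h=O(h).
\end{equation}
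Thus $u\mapsto2U^{\mu_u-\mu_0}$ is a Lipschitz curve in the Hilbert space
$\cH/\R$. Such a curve is differentiable almost everywhere. At a point of
differentiability $G_h$ converges modulo constants. By (\ref{const}) and
(iii) it then converges in $\cH$, to a limit $G$.

On $S_u$ the function $f-G_h=W_{u+h}/h$ is non-negative for $h>0$ and
non-positive for $h<0$. Letting $h\to0$ from both sides and using (i), we get
$G=f$ q.e.\ on $S_u$.

Next let $\varphi\ge0$ be smooth and vanish near $E_u$. The function
$v\mapsto\mu_v(\varphi)$ has a minimum at $v=u$, so its derivative
$-\cD(G,\varphi)$ is zero. By (ii), $G$ is orthogonal to all functions which
vanish q.e.\ on $E_u$. Hence $G=f^{E_u}=f^{S_u}$, and (\ref{resp}) follows
from (iii).
\qed

With $f=-r_w$ and $g=r_z$, split into real and imaginary parts, the derivative
in (\ref{resp}) is the loop insertion operator applied to the planar
resolvent. The equality of $\ell$ on all cuts is the stability condition of
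\cite{aa}. So $Q_E(r_z,r_w)$ is the correlator computed there.

To verify (\ref{green}), let $L_z(x)=\log|z-x|$. Its harmonic extension is
\[
L_z^E(\zeta)=\log|z-\zeta|+g_E(\zeta,z)-g_E(\zeta,\infty).
\]
The Laplacian of this function is $2\pi(\omega_z-\omega_\infty)$, where
$\omega_z$ is harmonic measure on $E$ seen from $z$. Therefore
$Q_E(L_z,L_w)=-\frac12[L_w^E(z)-L_w^E(\infty)]$. Applying
$4\partial_z\partial_w$ gives (\ref{green}).

We also need the known fact that eigenvalues stay near $S$ (compare
\cite[Section 3]{bg}). Its proof uses the large deviation principle
\cite{bag,bg}, in the following form: the empirical measure lies outside a
given weak neighbourhood of $\mu$ with probability at most $e^{-cN^2}$ for
large $N$.

\begin{stmt}{Lemma 4}
Let $O$ be a neighbourhood of $S$ in $\Lambda$, and fix $t\in\R$. For the
potential $V+tf/N$, all eigenvalues lie in $O$ with probability tending to
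one.
\end{stmt}

\noindent{\it Proof.}
Normalize $\ell=0$, and choose $c>0$ such that $W\ge4c$ outside $O$. Let
$\rho=N^{-1}\sum_{i\ge2}\delta_{\lambda_i}$. The term $tf/N$ changes
probabilities by a factor $e^{O(N)}$. So $\rho$ is as close to $\mu$ as we
wish, outside an event of probability $e^{-c'N^2}$. Given $\rho$, the density
of $\lambda_1$ is proportional to $\exp(\beta N(U^\rho-V/2)+O(1))$.

By Dini's theorem, $U^\mu$ is the uniform limit on $\Lambda$ of its potentials
with the kernels $\log\max(|x-y|,r)$ as $r\downarrow0$. Hence
$U^\rho\le U^\mu+c/2$ when $\rho$ is close to $\mu$. It follows that
$U^\rho-V/2\le-3c/2$ outside $O$.

Fix an interval on which $W\le c$. The mean of $U^\rho-V/2$ over this interval
is weakly continuous in $\rho$, so it is at least $-c$ when $\rho$ is close to
$\mu$. By Jensen's inequality the normalizing integral is at least a constant
times $e^{-\beta Nc}$. The conditional probability that $\lambda_1\notin O$ is
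therefore $O(e^{-\beta Nc/2})$. A union bound completes the proof.
\qed

\subsection{Proof of Theorem 3}

Fix $\xi\in\R^d$ and put
\[
f=\sum_i\xi_if_i,\qquad X=X(f),\qquad
v_N(u)=\frac\beta2\,C_{N,u}(f,f),\qquad Q(u)=Q_{E_u}(f).
\]
By polarization it suffices to compare $v_N$ with $Q$. Both are bounded
uniformly in $N$ and $u$, by (\ref{cum}) and by $Q\le Q_\Lambda(f)$. Lemma 3
applies on every line parallel to $\xi$. By Fubini's theorem its conclusions
hold for almost every $u\in\R^d$.

Differentiation of (\ref{ens}) gives
\begin{equation}\label{diff}
\partial_\xi C_{N,u}(g_1,\dots,g_p)=-\frac{\beta N}2\,C_{N,u}(f,g_1,\dots,g_p).
\end{equation}
In particular $v_N=-\partial_\xi\la X\ra_u/N$. We know that
$\la X\ra_u/N\to\mu_u(f)$ and that $\partial_\xi\mu_u(f)=-Q$. Integrating
along lines, we get
\begin{equation}\label{weak}
\int_\Omega v_N\,du\longrightarrow\int_\Omega Q\,du
\end{equation}
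for every bounded box $\Omega$.

Multiplying (\ref{ens}) by $e^{tX}$ shifts $u$ by $-2t\xi/\beta N$. Taylor's
formula therefore gives
\begin{equation}\label{tent}
A_{N,t}v_N(u):=\int_{-1}^1(1-|s|)\,v_N\Big(u+\frac{2ts}{\beta N}\xi\Big)\,ds
=\frac\beta{2t^2}\Big[\log\la e^{tX}\ra_u+\log\la e^{-tX}\ra_u\Big].
\end{equation}

Fix $u$ such that $Q_{S_u}(f)=Q(u)$, and fix $\ep>0$. Choose $g$ as in
(\ref{approx}) with $K=S_u$. Let $O$ be a neighbourhood of $S_u$ on which
$f-g$ is constant. Condition on the event that all eigenvalues lie in $O$. For
fixed $t$ this changes $\la e^{\pm tX}\ra_u$ by a factor tending to one, by
Lemma 4 applied to the original and to the shifted potentials. In the
conditioned ensemble $Y(f)=Y(g)$, so Lemma 2 gives
\[
\limsup_{N\to\infty}A_{N,t}v_N(u)\le Q(u)+2\ep+C(u,\ep)/t^2 .
\]
By Fatou's lemma and dominated convergence,
\[
\lim_{t\to\infty}\limsup_{N\to\infty}\int_\Omega(A_{N,t}v_N-Q)_+\,du=0 .
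\]
For fixed $t$ the operator $A_{N,t}$ involves shifts of size $O(1/N)$, so
(\ref{weak}) also holds for $A_{N,t}v_N$. Since $|x|=2x_+-x$, we conclude that
\begin{equation}\label{key}
\lim_{t\to\infty}\ \limsup_{N\to\infty}\ \int_\Omega|A_{N,t}v_N-Q|\,du=0 .
\end{equation}

Let a bar denote the average in Theorem 3. For fixed $t$,
\[
\big\|\overline{v_N}-\overline{A_{N,t}v_N}\big\|_\infty
\le C\sup_{|y|\le2t|\xi|/(\beta N\delta_N)}\|k(\cdot+y)-k\|_1\longrightarrow0,
\]
because $N\delta_N\to\infty$. The $L^1(\Omega)$ norm of
$\overline{A_{N,t}v_N}-\overline Q$ is at most $\|k\|_1$ times the integral in
(\ref{key}) over a slightly larger box. Finally $\overline Q\to Q$ in
$L^1(\Omega)$, because $\delta_N\to0$. Letting $N\to\infty$ and then
$t\to\infty$ proves (\ref{main}).

By (\ref{diff}) and (\ref{cum}), a cumulant of order at least three is $1/N$
times a derivative of a bounded function of $u$. For smooth $k$, integration
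by parts shows that its average is $O(1/N\delta_N)$. A general $k$ is handled
by approximation in $L^1$.

\medskip\noindent{\it Optimality.}
By hypothesis there is a closed interval $I$ disjoint from $S$, with points of
$E$ on both sides. Let $f=f_1$ be $0$ to the left of $I$ and $1$ to the right.
By (\ref{el}) and the maximum principle,
$\|W_u-W_0\|_\infty\le2|u|\,\|f\|_\infty$. So for $u$ in a small interval
$\Omega$ around zero, $S_u$ misses $I$ and $\mu_u$ charges both sides of $I$.
Thus $Q(u)>0$. By Lemma 4, $X$ is an integer with probability tending to one.

Take $k=1_{[0,1]}$ and $\delta_N=2t/\beta N$ with fixed $t>0$, and suppose
that (\ref{main}) holds. Let $p_N$ be an integer nearest to $\la X\ra_u$, and
put $\Phi_N(s)=\la e^{-s(X-p_N)}\ra_u$. Then
\[
(\log\Phi_N)'(s+t)-(\log\Phi_N)'(s)=t\,\overline C_{N,\,u+2s/\beta N}(f,f).
\]
Along a subsequence, the right side tends to $2tQ(u)/\beta$ for almost every
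$u\in\Omega$ and all rational $s$. Fix such a $u$. By (\ref{rough}), a further
subsequence of $\Phi_N$ converges locally uniformly on $\C$ to the Laplace
transform $\Phi$ of an integer-valued random variable. Integration and
analytic continuation give
\[
\Phi(s+t)={\rm const}\cdot e^{2tQ(u)s/\beta}\,\Phi(s),\qquad s\in\C .
\]
But $\Phi$ has period $2\pi i$. Hence $2tQ(u)/\beta$ is a positive integer for
almost every $u\in\Omega$. Any two values of $t$ with this property have a
rational ratio, so there are at most countably many. This completes the proof
of Theorem 3.

\subsection{Proofs of Theorem 4 and the corollaries}

For convergence almost everywhere we need a rate for the one-point function.
The argument combines Lagrange interpolation, used for $\beta$-ensembles in
\cite{ameur}, with a discrepancy estimate of classical type \cite{ab}.

\begin{stmt}{Lemma 5}
Let $V$ be H\"older continuous with exponent $\alpha\in(0,1)$, and let
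$f\in C^2(\Lambda)$. Then $|\la X(f)\ra-N\mu(f)|\le C\log N$ for $N\ge2$. The
constant depends only on $\alpha$, $\beta$ and bounds for the norms of $V$ and
$f$.
\end{stmt}

\noindent{\it Proof.}
Normalize $\ell=0$, and write $U=U^\mu$ and $w=e^{-\beta NV/2}$. The function
$U((\zeta+\zeta^{-1})/2)+\log|\zeta|$ is harmonic in the unit disc. Its
boundary values are at most $V({\rm Re}\,\zeta)/2$, whose Poisson integral is
$\alpha$-H\"older in the closed disc. The preimage of $x+ir$ lies within
$C\sqrt r$ of a preimage of $x$. Hence
\[
U(x+ir)\le V(x)/2+Cr^{\alpha/2}\qquad(x\in\Lambda,\ 0<r<1).
\]

Let $\Pi$ be the monic polynomial of degree $N$ whose zeros are the
$j/N$-quantiles of $\mu$. The counting function of its zeros differs from the
distribution function of $N\mu$ by at most one. The total variation of
$y\mapsto\log|x+ir-y|$ on $\Lambda$ is at most $2\log(3/r)$. Integration by
parts gives
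\[
\log|\Pi(x)|\le\log|\Pi(x+ir)|\le NU(x+ir)+2\log(3/r).
\]
With $r=N^{-2/\alpha}$ we obtain $|\Pi|^\beta w\le N^C$ on $\Lambda$.

Let $Z_n$ be the partition function of $n$ particles with the weight $w$, and
let $\Delta_n$ be the Vandermonde determinant. Replace the last row of
$\Delta_{N+1}$ by the values of $\Pi$ and expand along it:
\[
\Delta_{N+1}=\sum_j\pm\,\Pi(\lambda_j)\,\Delta_N\big((\lambda_i)_{i\ne j}\big).
\]
Thus $Z_{N+1}\le(N+1)^{\beta+1}Z_N\int|\Pi|^\beta w$. For the characteristic
polynomial $P(x)=\prod_{i\le N}(x-\lambda_i)$ this means that
\[
\Big\la\int_\Lambda|P|^\beta w\Big\ra=\frac{Z_{N+1}}{Z_N}\le N^C .
\]

Let $|P|^\beta w$ attain its maximum $e^{\beta\cM}$ at $x_0$. On an interval
of length $N^{-1/\alpha}$ containing $x_0$, the weight varies by a bounded
factor, so $|P|\le C|P(x_0)|$ there. By Markov's inequality for polynomials,
$|P|\ge|P(x_0)|/2$ on a subinterval of length $cN^{-2-1/\alpha}$. Hence
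$\la e^{\beta\cM}\ra\le N^C$, and so $\la\cM\ra\le C\log N$.

The function $\Psi=\log|P|-NU$ is upper semicontinuous, subharmonic on
$\hat\C\setminus E$, and at most $\cM$ on $E$. So $\Psi\le\cM$ everywhere. Let
$\omega$ be the arcsine measure. Its potential is constant on $\Lambda$, which
gives $\int\Psi\,d\omega=0$. It follows that $\int|\Psi|\,d\omega\le2\cM$. The
Chebyshev polynomials satisfy
$T_j(y)=-j\int\log|x-y|\,T_j(x)\,d\omega(x)$ for $j\ge1$ and $y\in\Lambda$.
Therefore
\[
|X(T_j)-N\mu(T_j)|\le2j\cM .
\]
The Chebyshev coefficients $c_j$ of $f$ satisfy
$\sum_jj|c_j|\le C\|f\|_{C^2}$, and the lemma follows.
\qed

The last lemma is a second moment argument, as in the almost sure central
limit theorem \cite{lp}.

\begin{stmt}{Lemma 6}
Let $R_N$ be $C^1$ functions on a bounded interval. Suppose that $|R_N|\le C$
and $|R_N'|\le CN$, and that the integral of $R_N$ over any subinterval is at
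most $CN^{-1}\log^2(N+1)$ in modulus. Then $\cL_MR\to0$ almost everywhere.
\end{stmt}

\noindent{\it Proof.}
For $N'\le N$, integration by parts gives
\[
\Big|\int R_NR_{N'}\Big|\le C\min\Big\{1,\ \frac{N'}N\log^2(N+1)\Big\}.
\]
Summing with the weights $1/NN'$, we get
$\int|\cL_MR|^2\le C\log\log M/\log M$ for large $M$. This is summable along
$M_j=\lceil e^{j^2}\rceil$, so $\cL_{M_j}R\to0$ almost everywhere. The other
values of $M$ follow because $R_N$ is bounded and
$\log M_{j+1}/\log M_j\to1$.
\qed

\noindent{\it Proof of Theorem 4.}
By (\ref{diff}) and (\ref{cum}), a cumulant $C_{N,u}(f_i,\dots)$ of order at
least three satisfies the hypotheses of Lemma 6 as a function of $u_i$. This
proves the assertion on higher cumulants.

Now put $R_N=v_N-A_{N,t_N}v_N$, with $t_N$ either constant or equal to
$\log^2(N+1)$. On each line parallel to $\xi$, the integral of $R_N$ over an
interval is $O(t_N/N)$. The other hypotheses of Lemma 6 again follow from
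(\ref{diff}) and (\ref{cum}). So $\cL_MR\to0$ almost everywhere, and also in
$L^1_{\rm loc}$ by boundedness. Taking $t_N=t$ constant and using (\ref{key})
proves (\ref{logmean}) in $L^1_{\rm loc}$.

If $V$ is H\"older continuous and $f\in C^2$, take $t_N=\log^2(N+1)$. Let
$b_N(u)=\la X\ra_u-N\mu_u(f)$. Then $v_N-Q=-\partial_\xi b_N/N$ almost
everywhere on each line. Integration by parts in (\ref{tent}) and Lemma 5 give
\[
|A_{N,t_N}(v_N-Q)|\le C\,\frac{\log N}{t_N}\longrightarrow0
\]
locally uniformly. By Lebesgue's differentiation theorem, $A_{N,t_N}Q\to Q$
almost everywhere. Thus $v_N-R_N\to Q$ almost everywhere, which proves
(\ref{logmean}) for almost every $u$.
\qed

\noindent{\it Proof of Corollary 1.}
Condition on $(u_j)_{j>d}$ and apply Theorem 4 with $f_j=x^j$, $j\le d$. Since
$d$ is arbitrary, the conclusion holds almost surely for all polynomials
$f,g$. Both $C_N(f,g)$ and $Q_E(f,g)$ are bounded by $C\|f'\|_2\|g'\|_2$, and
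polynomials are dense for this seminorm.
\qed

\noindent{\it Proof of Corollary 2.}
We have
\[
\log\big\la e^{t(X-\la X\ra_u)}\big\ra_u
=\frac{2t^2}\beta\int_0^1(1-s)\,v_N\Big(u-\frac{2ts}{\beta N}\Big)\,ds
=\int_0^t\big(\la X\ra_{u-2s/\beta N}-\la X\ra_u\big)\,ds .
\]
We may assume that $t_N$ has a fixed sign. The middle expression is an average
of the kind in Theorem 3, with $\delta_N=2|t_N|/\beta N$. This gives the first
assertion. For the second, take $u$ at which (\ref{resp}) holds with $g=f$. By
Lemma 5 the last expression equals
$t_N^2(Q(u)+o(1))/\beta+O(|t_N|\log N)$.
\qed

\subsection{Potentials on the whole line}\label{s:line}

Suppose that $V_u$ is continuous on $\R$ and that
$V_u(x)\ge(2+c)\log|x|$ for large $|x|$, locally uniformly in $u$. Let the
$f_i$ be locally Lipschitz, with at most polynomial growth. This includes
confining polynomial potentials. For a polynomial $P$ of degree less than $N$
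and $|x|\ge1$, the inequalities of Chebyshev and Markov give
\[
|P(x)|^\beta\le C^N|x|^{\beta N}\int_{-1}^1|P|^\beta .
\]
So for $R$ large, the conditional density of one eigenvalue given the others
is at most $|x|^{-c'N}$ on $|x|\ge R$. Restricting the eigenvalues to $[-R,R]$
then changes each cumulant by an exponentially small amount. It also leaves
$\mu_u$ unchanged. After rescaling, Theorems 3 and 4 therefore hold on $\R$,
with the sums over $N$ started at a sufficiently large value.

\section{Comments}

For regular potentials Theorem 2 is more precise than our results, and it
explains them: $\Theta_{f,g}$ is a derivative of a periodic function, so its
mean vanishes. Theorems 3 and 4 show that the averaged statement survives when
no hyperelliptic curve or theta function is available. The situation resembles
the statistical tilt symmetry of pinned elastic media \cite{svbo}, where the
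mean susceptibility does not feel the pinning.

The support can be very far from a finite union of intervals. Let $E$ be the
middle-third Cantor set, and let $a$ be a H\"older exponent of its Green
function. Take $V=A\,{\rm dist}(\cdot,E)^a$ with $A$ large, and let $f$ be a
polynomial. By the maximum principle,
$|{\rm Re}\,f-f^E|\le Cg_E(\cdot,\infty)$ on a disc containing $\Lambda$.
Hence $|\Delta f^E|\le C\omega_\infty$. For small $u$ the measure
$\omega_\infty+u\,\Delta f^E/4\pi$ is then positive and satisfies (\ref{el})
for $V+uf$. So $E_u=E$ on an interval of couplings, and the averaged
correlator is given there by the Green function of the Cantor set.

Two questions remain open. Theorem 4 uses logarithmic means because we can
decorrelate the sizes $N$ and $N'$ only when their ratio is large. We do not
know whether arithmetic means converge for almost every coupling in the same
generality. Also, our results concern the leading order. The higher genus
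terms of \cite{aa,ak} depend on derivatives of the potential at the endpoints
of the cuts, and it is not clear what should replace them for a general
support.

\end{document}
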